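\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\tW}{\tilde W}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{Convex Orders and the Shellings of the Admissible Set}
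\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Schremmer and Yu proved that the augmented admissible set $\widehat{\Adm(\mu)^K}$ is dual EL-shellable, with its maximal elements listed along the Bruhat order. For every root datum and every cocharacter $\mu$, we determine all orders on the orbit $W_0\mu$ that shell the admissible set at every parahoric level of the apartment. They are the orders that are unimodal on each rank two polygon. They are also exactly the orders in which the components of the special fibres of the local models can be glued with all partial unions Cohen--Macaulay. Every generic linear form gives such an order, and even a dual EL-labeling. The theorem of He--Schremmer--Yu is the case of one Weyl chamber.

For $\GL_n$ and $\GSp_{2m}$ with $\mu$ minuscule, we also characterize the shellings at each single level: an ordered set of components is a shelling if and only if its partial unions satisfy Serre's condition $(S_2)$.
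\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Local models and their components}
The special fibre of a local model of parahoric level $K$ is glued from affine Schubert varieties according to the Bruhat order on the admissible set $\Adm(\mu)^K$ of Kottwitz--Rapoport \cite{KR}. After seminormalization each Schubert variety is Cohen--Macaulay, so the difficulty lies in the gluing. G\"ortz \cite{Go} proposed to control it by adding one irreducible component at a time. The first general results on Cohen--Macaulayness, due to Haines--Richarz \cite{HR} and Fakhruddin--Haines--Louren\c co--Richarz \cite{FHLR}, took a geometric route instead. They treat the whole special fibre at once.

\subsection{Shellings of admissible sets}
G\"ortz's program was completed by He--Schremmer--Yu \cite{HSY}, following He--Yu \cite{HY}. The components correspond to certain translations $t^{z\mu}$, with $z$ in the finite Weyl group $W_0$. By \cite[Theorems 2.5 and 5.6]{HSY}, every linear extension of the Bruhat order on these $z$ comes from a dual EL-labeling, and the unions over Bruhat lower sets are Cohen--Macaulay. Lin--Liu--Sun \cite{LLS} recently used Bruhat linear extensions in the same way for posets of Bruhat intervals.

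The Bruhat order singles out one Weyl chamber, and all its linear extensions orient the adjacency graph of the components in the same way. We ask which orders of the components are possible. We call an order a \emph{shelling} if it is a recursive coatom ordering of $\widehat{\Adm(\mu)^K}=\Adm(\mu)^K\sqcup\{\hat1\}$. This is the property that the gluing argument uses.

\subsection{Main results}
Put $\La=W_0\mu$. A \emph{polygon} is an orbit in $\La$ of a rank two parabolic subgroup of $W_0$, not necessarily standard. A total order on $\La$ is \emph{convex} if each initial segment meets each polygon in a set of consecutive vertices.

The components at level $K$ correspond to the orbits in $\La$ of the image of $W_K$ in $W_0$. An order on $\La$ therefore orders the components at every level: list the orbits by first appearance. Translating the order by $W_0$ has the same effect as changing the base alcove.

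\begin{alphatheorem}[Theorems \ref{thm:main} and \ref{thm:geom}]\label{A}
Let the root datum and $\mu$ be arbitrary. The following conditions on a total order on $\La$ are equivalent.
\begin{enumerate}
\item The order is convex.
\item Each of its $W_0$-translates induces a shelling at every level $K$.
\item For each translate and every $K$, all partial unions of components are Cohen--Macaulay.
\item For each translate, all partial unions at Iwahori level are Cohen--Macaulay in codimension two.
\end{enumerate}
\end{alphatheorem}

\begin{alphatheorem}[Theorem \ref{thm:EL}]\label{B}
At every level $K$, the shelling induced by a generic linear form on $\La$ comes from a dual EL-labeling of $\widehat{\Adm(\mu)^K}$. So does every order that orients the adjacency graph in the same way.
\end{alphatheorem}

Linear forms in one particular chamber give the orders of \cite{HSY}; see Remark \ref{rem:HSY}. At Iwahori level we find, for instance, that the components indexed by the points of $\La$ in any half-space have a Cohen--Macaulay union. Convex orders go well beyond linear forms. For $\GL_n$ and $\mu=(1^k,0^{n-k})$ they give at least $2^{\binom{n-2}{k-1}}$ orientations of the adjacency graph, while linear forms give at most $n!$.

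At a single level there can be further shellings. For the linear and symplectic groups we characterize them all, and obtain a converse to G\"ortz's criterion.

\begin{alphatheorem}[Theorems \ref{thm:AC} and \ref{thm:geom}]\label{C}
Let the group be a product of groups $\GL_n$ and $\GSp_{2m}$, let $\mu$ be minuscule, and fix $K$. For any totally ordered set of components, the following are equivalent:
\begin{enumerate}
\item it is a shelling of the poset that it generates;
\item all its partial unions are Cohen--Macaulay;
\item all its partial unions satisfy $(S_2)$.
\end{enumerate}
For $\GL_n$ and an order on all the components, these are equivalent to the four-point condition \textup{(Q)} of \S\ref{sec:GL}.
\end{alphatheorem}

At Iwahori level the components for $\GL_n$ are the $k$-subsets of $\BZ/n$. There (Q) says that, for cyclically ordered $a,b,c,d$ outside a $(k-2)$-set $S$, neither of the pairs $\{Sac,Sbd\}$ and $\{Sad,Sbc\}$ entirely precedes the other.

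\subsection{Methods and ingredients}
The proofs use neither the main theorem of \cite{HSY} nor the quantum Bruhat graph.
\begin{itemize}
\item \textbf{Reflection orders (Section \ref{sec:prelim}).} We shell each component by a reflection order of Dyer \cite{Dy}, which may now vary with the component. In Theorem \ref{B}, the idea of inserting the labels of the top edges into a reflection order is taken from \cite{HSY}.
\item \textbf{Wall crossing (\S\ref{sec:wall}).} The translations above an element $w$ form a graph, whose connectedness was proved geometrically by Gleason--Louren\c co \cite[\S3]{GL}. Its vertex set is also studied in \cite{HSY,Yu}. We show that each regular linear form has one local minimum on it. We check this in an acute direction of Haines--Ng\^o \cite{HN} and then cross walls. The vertex set is thus a Coxeter matroid, as Bruhat intervals in finite Weyl groups are \cite{TW,CDM}.
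\item \textbf{Local linearity (\S\ref{sec:local}).} Around each point of $\La$, a convex order agrees with a linear form. Convex orders therefore extend line shellings \cite{BM} much as the abstract objective functions on simple polytopes do \cite{Ka}. The passage from two-dimensional faces to all faces is modelled on \cite{HSLW,JKK}.
\item \textbf{Periodic digraphs (Section \ref{sec:fixed}).} At a fixed level we use bounded affine permutations \cite{KR,KLS}, and obtain reflection orders from periodic acyclic digraphs. This is in the spirit of Barkley--Speyer \cite{BS}.
\end{itemize}

\subsection{Further directions}
For a single level and general $\mu$, we only reduce the classification of shellings to codimension two and to a condition on each component (Proposition \ref{prop:crit}). We do not know whether (1) and (2) of Theorem \ref{C} are equivalent in general. We also do not know whether every convex order comes from a dual EL-labeling, rather than just a dual CL-labeling.

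\section{Preliminary}\label{sec:prelim}

\subsection{Shellability}
Chains are read downwards. A labeling of the covers of a graded poset by a totally ordered set is a \emph{dual EL-labeling} if each interval has exactly one increasing maximal chain and that chain is lexicographically first.

An order $x_1,\dots,x_t$ on the coatoms of a graded poset is a \emph{recursive coatom ordering} if the poset has length one, or if the following hold.
\begin{enumerate}
\item[(i)] Each $[\hat0,x_j]$ has a recursive coatom ordering that begins with the coatoms lying below some $x_i$, $i<j$.
\item[(ii)] If $w<x_i,x_j$ and $i<j$, then some $e\ge w$ is covered by $x_j$ and by some $x_l$, $l<j$.
\end{enumerate}
Such an ordering exists if and only if the poset is dual CL-shellable \cite[Theorem 3.2]{BW}.

A \emph{local minimum} of a graph with totally ordered vertices is a vertex with no earlier neighbour. There is at most one local minimum if and only if every nonempty initial segment induces a connected subgraph.

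\begin{lemma}\label{lem:merge}
Let $\Gamma$ be a finite connected graph with totally ordered vertices. Suppose that any two earlier neighbours of any vertex $\nu$ are joined by a path of vertices earlier than $\nu$. Then $\Gamma$ has exactly one local minimum.
\end{lemma}
\begin{proof}
Add the vertices in order. Each local minimum creates a connected component, and no step merges two components.
\end{proof}

\subsection{The affine Weyl group}
Fix a reduced based root datum with roots $\Phi$, simple roots $\Delta_0$ and cocharacter lattice $X_*$. Let $\tW=X_*\rtimes W_0$, and give $V=X_*\otimes\BR$ a $W_0$-invariant inner product $(\,,)$. We identify $g\in V$ with the linear form $(g,\cdot)$. It is \emph{regular} if $\<g,\al\>\ne0$ for all $\al\in\Phi$.

An affine root $a=(\al,k)\in\Phi_\aff=\Phi\times\BZ$ is the function $\<\cdot,\al\>+k$ on $V$, with gradient $\bar a=\al$. It is positive if it is positive on the base alcove $\{x\mid 0<\<x,\al\><1\text{ for }\al\in\Phi^+\}$. We have $wa=a\circ w^{-1}$, so $t^\nu a=a-\<\nu,\bar a\>$. For $a>0$, we have $ws_a<w$ if and only if $wa<0$. We use the \emph{lifting property} in this form: for a simple reflection $s$, the maps $w\mapsto\min(w,ws)$ and $w\mapsto\max(w,ws)$ preserve the Bruhat order, as do their left analogues.

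Throughout, $K$ is a set of simple affine roots that generates a finite group $W_K$. Let $\Phi_K^+$ be its set of positive roots and $\tW^K$ the set of minimal representatives of $\tW/W_K$. Intervals $[w,v]^K$ in $\tW^K$ are graded by length \cite[Theorem 2.5.5]{BB}. The lifting property gives
\begin{equation}\label{eq:deo}
w\in\tW^K,\quad w\lessdot v,\quad v\notin\tW^K\quad\Longrightarrow\quad v=ws_b\text{ for some }b\in K.
\end{equation}
The gradients of $K$ form a simple system $\bar K$ for the image $\bar W_K$ of $W_K$ in $W_0$. We call $g\in V$ \emph{$K$-dominant} if $\<g,\bar b\>\ge0$ for all $b\in K$.

\subsection{Reflection orders}
A \emph{reflection order} is a total order $\lhd$ on $\Phi_\aff^+$ in which each root $\lambda a+\lambda'b$, with $\lambda,\lambda'>0$, lies between $a$ and $b$. It is \emph{$K$-compatible} if it begins with $\Phi_K^+$. Such orders exist \cite[\S2]{Dy}. Label the cover $v\gtrdot vs_a$ by $a>0$. Dyer \cite[Proposition 4.3]{Dy} proved that this is a dual EL-labeling of each Bruhat interval, for every reflection order.

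Let $L^K(w,v)$ be the set of labels of the covers $v\gtrdot u$ with $u\in[w,v]^K$. Here and below we drop $K$ from the notation when it is empty.

\begin{proposition}\label{prop:dyer}
Let $\lhd$ be a $K$-compatible reflection order, and let $w<v$ in $\tW^K$.
\begin{enumerate}
\item The labeling of $[w,v]^K$ is a dual EL-labeling, and $\min L(w,v)\in L^K(w,v)$.
\item A label $a\in L^K(w,v)$ is not the least one if and only if $c\lhd a$ for some $c\in L^K(w,vs_a)$.
\item Listing the coatoms of $[w,v]^K$ by their labels gives a recursive coatom ordering.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that the increasing chain of $[w,v]$ leaves $\tW^K$. By \eqref{eq:deo} it returns by a label in $K$. Its first label then lies in $\Phi_K^+$, which is impossible for $v\in\tW^K$. This proves (1).

For (2), follow $a$ by the increasing chain of $[w,vs_a]^K$. The resulting chain is increasing exactly when it is lexicographically first, that is, when $a$ is least.

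Applied to intervals of length two, (2) shows that a coatom $vs_as_c$ of $vs_a$ lies below an earlier coatom of $v$ if and only if $c\lhd a$. This gives (i) by induction, and then (2) gives (ii).
\end{proof}

\begin{lemma}\label{lem:diamond}
Let $v\gtrdot vs_a\gtrdot vs_as_c=u$, and write $L(u,v)=\{a,b\}$. Then $b\lhd a$ if and only if $c\lhd a$. Moreover, $\bar b=\pm\bar a$ if and only if $\bar c=\pm\bar a$.
\end{lemma}
\begin{proof}
The first claim is Proposition \ref{prop:dyer}(2). For the second, write $s_as_c=s_bs_d$, so that $s_bs_a=s_ds_c$. A product of two distinct affine reflections is a translation along $\bar a^\vee$ exactly when both gradients are $\pm\bar a$.
\end{proof}

The next lemma supplies all the reflection orders that we need. Before Section \ref{sec:fixed} we use it only with $f=0$.

\begin{lemma}\label{lem:refl}
Let $g\in V$ and $\Phi_g=\{\al\in\Phi\mid\<g,\al\>=0\}$. Let $f\colon\Phi_\aff\to\BR$ vanish outside $\Phi_g\times\BZ$, and be linear on $\Psi\times\BZ$ for each irreducible component $\Psi$ of $\Phi_g$. Put $\phi(a)=(\<g,\bar a\>,f(a))\in\BR^2$, with $\BR^2$ ordered lexicographically, and suppose that $\phi\ge0$ on $\Phi_K^+$.

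Then some reflection order lists first $\Phi_K^+$, then the other roots with $\phi>0$, then those with $\phi=0$, and finally those with $\phi<0$. In particular, the coatoms $vs_a$ of $[w,v]^K$ with $\phi(a)>0$ begin a recursive coatom ordering.
\end{lemma}
\begin{proof}
Choose a point $o$ of the closed base alcove such that the positive roots vanishing at $o$ are those in $\Phi_K^+$. List $\Phi_K^+$ first, and the other positive roots by decreasing $\sigma(a)=\phi(a)/a(o)$. Break all ties by a fixed $K$-compatible reflection order.

Let $c=\lambda a+\lambda'b$ be a root, with $\lambda,\lambda'>0$. If $\bar a,\bar b\in\Phi_g$, then $\bar a,\bar b,\bar c$ lie in one component, so $f(c)=\lambda f(a)+\lambda'f(b)$. If $a,b\notin\Phi_K^+$, the first coordinate of $\sigma(c)$ is a weighted mean of those of $\sigma(a)$ and $\sigma(b)$. When these two are equal, the second coordinate is a weighted mean too. So either $\sigma(c)$ lies strictly between $\sigma(a)$ and $\sigma(b)$, or all three are tied. If $a,b\in\Phi_K^+$, all three are tied. If only $a$ lies in $\Phi_K^+$, then $\sigma(c)\ge\sigma(b)$, and a tie is broken with $c$ before $b$. In every case $c$ lies between $a$ and $b$.

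The last assertion follows from Proposition \ref{prop:dyer}(3), since $L^K(w,v)$ is disjoint from $\Phi_K^+$.
\end{proof}

\subsection{The admissible set}
Fix a noncentral $\mu\in X_*$, and let $\La=W_0\mu$. All $t^\nu$ with $\nu\in\La$ have the same length $N$. Put
\begin{gather*}
\La(w)=\{\nu\in\La\mid w\le t^\nu\},\qquad \Adm(\mu)^K=\{w\in\tW^K\mid\La(w)\ne\emptyset\},\\
\La^K=\{\nu\in\La\mid t^\nu\in\tW^K\}=\{\nu\in\La\mid-\nu\text{ is $K$-dominant}\},\qquad\La^K(w)=\La(w)\cap\La^K.
\end{gather*}
Let $\tau$ be the least element of $\Adm(\mu)$. Each orbit $\bar W_K\nu$ contains exactly one point $\nu^K$ of $\La^K$.

\begin{lemma}\label{lem:ends}
Let $\nu\in\La$ and $e=t^\nu s_a\lessdot t^\nu$, with $a>0$.
\begin{enumerate}
\item We have $\<\nu,\bar a\>>0$ and $\La(e)=\{\nu,s_{\bar a}\nu\}$.
\item If $e\in\tW^K$ and $s_{\bar a}\nu\notin\La^K$, then $-\bar a\in\bar K$.
\item Let $w\in\tW^K$ and $\nu\in\La(w)$. If $b\in K$ and $\<\nu,\bar b\>>0$, then $s_{\bar b}\nu\in\La(w)$. Hence $\nu^K\in\La(w)$.
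\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) goes back to Haines; see \cite[\S3]{GL}. The inequality follows from $t^\nu a<0$. The element $s_ae=t^{s_{\bar a}\nu}$ has length $N$, so it covers $e$. If $e=t^{\nu'}s_b$, then $\bar b=\pm\bar a$ and $\nu'\in\nu+\BR\bar a^\vee$. This line meets $\La$ in at most two points, because $\La$ lies on a sphere.

Part (2) follows from (1) and \eqref{eq:deo}. In (3), the lifting property gives $w\le t^\nu s_b\lessdot t^\nu$, and (1) applies.
\end{proof}

Thus the maximal elements of $\Adm(\mu)^K$ are the $t^\nu$ with $\nu\in\La^K$. For $w\in\Adm(\mu)^K$, define a graph $\Gamma_w^K$ on $\La^K(w)$. Its edges are the $e\in\Adm(\mu)^K$ of length $N-1$ with $e\ge w$ and $\La(e)\subseteq\La^K$. The edge $e$ joins the two points of $\La(e)$.

\begin{definition}
Let $C\subseteq\La^K$ be totally ordered. For $\nu\in C$, let $D(\nu)$ be the set of edges of $\Gamma_\tau^K$ from $\nu$ to earlier points of $C$. We call $C$ a \emph{shelling} if the following hold.
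\begin{enumerate}
\item[(L)] For each $\nu\in C$, some recursive coatom ordering of $[\tau,t^\nu]^K$ begins with $D(\nu)$.
\item[(E)] For each $w\in\Adm(\mu)^K$, the subgraph of $\Gamma_w^K$ induced on $C$ has at most one local minimum.
\end{enumerate}
\end{definition}

These are conditions (i) and (ii) for the poset $\widehat{\Adm}{}_C^K=\bigcup_{\nu\in C}[\tau,t^\nu]^K\sqcup\{\hat1\}$.

\section{Convex orders and shellings of the admissible set}

\subsection{Convex orders}
A \emph{plane subsystem} is the intersection $\Psi$ of $\Phi$ with a plane spanned by roots. A \emph{polygon} is an orbit in $\La$ of the Weyl group of such a $\Psi$. It lies on a circle, and so has a cyclic order.

\begin{definition}
A total order $\prec$ on $\La$ is \emph{convex} if no polygon contains an \emph{alternating quadruple}, that is, cyclically ordered points $x_1,x_2,x_3,x_4$ such that $x_1$ and $x_3$ both precede $x_2$ and $x_4$.
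\end{definition}

Equivalently, initial segments meet polygons in arcs, or again, the boundary of each polygon has one local minimum. The group $W_0$ acts on the total orders on $\La$ and preserves convexity.

\begin{example}
(1) Let $g$ be regular. Every order in which $\nu\prec s_\al\nu$ whenever $(g,\nu)<(g,s_\al\nu)$ is convex. These are the linear extensions of the translates of the Bruhat order on $\La$.

(2) Let $\al\in\Delta_0$, and let $g$ be generic in the wall of $\al$. Order $\La$ by the values of $g$. The only ties are the pairs $\{\nu,s_\al\nu\}$, and every way of breaking them gives a convex order. Each tied pair is joined by an edge of $\Gamma_\tau$, so different choices orient $\Gamma_\tau$ differently. For $\GL_n$ and $\mu=(1^k,0^{n-k})$ there are $\binom{n-2}{k-1}$ tied pairs.
\end{example}

\subsection{The shellings}
Given a total order $\prec$ on $\La$, define $\prec_K$ on $\La^K$ by
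\[
\nu\prec_K\nu'\iff\min\nolimits_\prec(\bar W_K\nu)\prec\min\nolimits_\prec(\bar W_K\nu').
\]

\begin{theorem}\label{thm:main}
If $\prec$ is convex, then $(\La^K,\prec_K)$ is a shelling for every $K$. Conversely, suppose that each $W_0$-translate of $\prec$ satisfies \textup{(E)} for $K=\emptyset$ and all $w$ of length $N-2$. Then $\prec$ is convex.
\end{theorem}

If $\prec$ is given by a generic linear form, then $\prec_K$ is given by the $K$-dominant $\bar W_K$-conjugate of that form. So the next statement contains Theorem \ref{B}.

\begin{theorem}\label{thm:EL}
Let $g$ be regular and $K$-dominant. Take any total order on $\La^K$ in which the earlier end of each edge of $\Gamma_\tau^K$ has the smaller value of $g$. Take a reflection order as in Lemma \ref{lem:refl}, with $f=0$. Label $\hat1\gtrdot t^\nu$ by a symbol $\eta_\nu$, and insert these symbols, in the given order, just after the roots with $\<g,\bar a\>>0$. This gives a dual EL-labeling of $\widehat{\Adm}{}_C^K$ for every nonempty initial segment $C$ of $\La^K$.
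\end{theorem}

\begin{remark}\label{rem:HSY}
Let $w_I$ be the longest element for $I=K\cap\Delta_0$, and take $g=-w_I\rho^\vee$. For $\al\notin\Phi_I$ we have $\<g,\al\>>0$ if and only if $\al<0$, and $g$ is positive on $I$. Hence $g$ is $K$-dominant. The ends of an edge of $\Gamma_\tau^K$ lie in different $\bar W_K$-orbits, so they differ by a reflection $s_\al$ with $\al\notin\Phi_I$. Thus $g$ orients $\Gamma_\tau^K$ as the Bruhat order on $\La$ does, with the dominant point least. This recovers the orders of \cite[Theorem 2.5]{HSY}.
\end{remark}

\section{Coxeter matroids and the Bruhat order on $\tW$}

\subsection{Wall crossing}\label{sec:wall}
Let $g$ be regular. By Lemma \ref{lem:ends}(1), the edge $t^\nu s_a$ leads from $\nu$ to a smaller value of $g$ exactly when $\<g,\bar a\>>0$.

\begin{proposition}\label{prop:linear}
Let $w\in\Adm(\mu)$ and let $g$ be regular. Then exactly one $\nu\in\La(w)$ satisfies $\<g,\bar a\><0$ for all $a\in L(w,t^\nu)$. It is the unique point at which $g$ is minimal on $\La(w)$.
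\end{proposition}
\begin{proof}
Let $m(g)$ be the number of such $\nu$. It depends only on the chamber of $g$, and it counts every point at which $g$ is minimal. We must show that $m(g)=1$.

\textbf{Step 1: one chamber.} Choose $o,o'$ in the base alcove such that $g=w^{-1}o'-o$ is regular. Since $(wa)(o')=a(o)+\<g,\bar a\>$, we have $wa>0$ whenever $a>0$ and $\<g,\bar a\>>0$.

Choose $\xi$ in the coroot lattice and in the chamber of $g$. Fix a reduced word $t^{-\xi}=s_1\cdots s_l$. Put $x_i=s_1\cdots s_i$, and define $a_i>0$ by $x_i=s_{a_i}x_{i-1}$. The $a_i$ are the roots with $0<a(o)<\<\xi,\bar a\>$. Hence $\<g,\bar a_i\>>0$ and $wx_i>wx_{i-1}$ for all $i$.

For all but one $\nu\in\La$, some root $\al$ has $\<g,\al\>>0$ and $\<\nu,\al\>>0$. Let $\nu\in\La(w)$ be such a point. The affine root $a$ with gradient $\al$ and $0<a(o)<1$ is one of the $a_i$, and $t^\nu a<0$. Let $i$ be least with $t^\nu a_i<0$. Then $t^\nu x_{i-1}$ is length additive and $t^\nu x_i<t^\nu x_{i-1}$. The lifting property gives $wx_{i-1}\le t^\nu x_{i-1}$, and then
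\[
wx_{i-1}\le t^\nu x_i=(t^\nu s_{a_i})x_{i-1}.
\]
The right side has length $N+i-2$, and $t^\nu s_{a_i}<t^\nu$. So $\ell(t^\nu s_{a_i})=N-1$, and the products on both sides are length additive. Cancelling $x_{i-1}$ letter by letter gives $w\le t^\nu s_{a_i}$. Thus $a_i\in L(w,t^\nu)$, and $\nu$ is not counted. Hence $m(g)=1$.

\textbf{Step 2: crossing a wall.} Let $g_0$ lie on the wall of $\al$ and on no other wall. Call an affine root $a$ \emph{descending} if $\<g_0,\bar a\>>0$, and \emph{level} if $\bar a=\pm\al$. By Lemma \ref{lem:refl}, some reflection order begins with the descending roots and continues with the level ones.

Let $Z$ be the set of $\nu\in\La(w)$ for which $L(w,t^\nu)$ contains a level root and no descending root. A point outside $Z$ is counted on both sides of the wall or on neither. A point of $Z$ is counted on exactly one side, determined by the sign of $\<\nu,\al\>$. So it suffices to show that $s_\al Z\subseteq Z$.

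Let $\nu\in Z$ and $\nu'=s_\al\nu$. By Lemma \ref{lem:ends}(1), $\nu'\in\La(w)$ and $L(w,t^{\nu'})$ contains a level root. Let $a'$ be the least one, and write $e=t^{\nu'}s_{a'}=t^\nu s_a$. The root $a$ is level too. Suppose that $\nu'\notin Z$. Then $a'$ is not the least element of $L(w,t^{\nu'})$, so $c\lhd a'$ for some $c\in L(w,e)$.

Apply Lemma \ref{lem:diamond} to $[es_c,t^{\nu'}]$. Its second top label precedes $a'$, so it is not level. Therefore $c$ is not level. It follows that $c$ is descending, and so $c\lhd a$. Now apply the lemma to $[es_c,t^\nu]$. Its second top label precedes $a$ and is not level, so it is descending. This contradicts $\nu\in Z$.
\end{proof}

\subsection{Coxeter matroids}
A nonempty set $M\subseteq\La$ is a \emph{Coxeter matroid} if each regular $g$ is minimal at exactly one point of $M$; compare \cite{BGW}. In that case every edge of $\Conv(M)$ joins two points $\nu$ and $s_\al\nu$. Indeed, the normal cone of the edge spans a hyperplane and contains no regular vector, so this hyperplane is a wall, and the two ends have the same norm. Consequently the vertices of each two-dimensional face lie in a polygon.

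\begin{lemma}\label{lem:matroid}
\begin{enumerate}
\item For $w\in\Adm(\mu)$, the set $\La(w)$ is a Coxeter matroid. Adjacent vertices of $\Conv\La(w)$ are adjacent in $\Gamma_w$.
\item Let $M$ be a Coxeter matroid such that $\nu^K\in M$ for all $\nu\in M$. Then $\bar W_KM$ is a Coxeter matroid. Each regular $K$-dominant form is minimal at the same point on $M$ and on $\bar W_KM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim is part of Proposition \ref{prop:linear}. Given an edge of the polytope, choose a regular $g$ that takes its two smallest values at the two ends, and nowhere else. The higher end has a lower neighbour in $\Gamma_w$, which must be the other end.

(2) By symmetry it suffices to test regular $K$-dominant forms. On $\bar W_K\nu$, such a form is minimal only at $\nu^K$.
\end{proof}

\subsection{Local linearity}\label{sec:local}
Let $\prec$ be a convex order. A \emph{tangent form} at $\nu\in\La$ is a regular $g$ such that, for all $\al\in\Phi$,
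\[
s_\al\nu\prec\nu\iff(g,s_\al\nu)<(g,\nu).
\]

\begin{proposition}\label{prop:tangent}
There is a tangent form at every $\nu\in\La$.
\end{proposition}
\begin{proof}
Let $\Phi_\nu$ be the set of roots vanishing on $\nu$. Define a set $S$ as follows. For each root with $\<\nu,\al\>>0$, put $\al$ in $S$ if $s_\al\nu\prec\nu$, and put $-\al$ in $S$ otherwise. It suffices to find $g$ positive on $S$, since we can then perturb it.

In a polygon through $\nu$, the earlier points form an arc, which stays an arc when $\nu$ is added. So a line through $\nu$ separates the earlier points from the later ones. Therefore
\begin{equation}\label{eq:plane}
S\cap\Psi\text{ lies in a positive system of }\Psi,\text{ for every plane subsystem }\Psi.
\end{equation}
In particular, if $\al,\beta\in S$ and $\al+\beta\in\Phi\setminus\Phi_\nu$, then $\al+\beta\in S$.

For $\ga\in\Phi_\nu$, put $T_\ga=\{\al\in S\mid-s_\ga\al\in S\}$. The function $\<\ga^\vee,\cdot\>$ does not vanish on $T_\ga$. We claim that it has constant sign there.

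If not, choose $\al_1,\al_2\in T_\ga$ with $\<\ga^\vee,\al_1\>>0>\<\ga^\vee,\al_2\>$ and with $\<\ga^\vee,\al_1-\al_2\>$ minimal. The roots $\al_1$ and $-s_\ga\al_1$ both lie in $T_\ga$ and pair equally with $\ga^\vee$. Their sum is a positive multiple of $\ga$. After exchanging them if necessary, the angle between $\al_1$ and $\al_2$ is obtuse. As $\al_2\ne-\al_1$, the sum $\beta=\al_1+\al_2$ is a root.

If $\beta\notin\Phi_\nu$, then $\beta$ and $-s_\ga\beta$ lie in $S$. So $\beta\in T_\ga$, and replacing $\al_1$ or $\al_2$ by $\beta$ contradicts minimality.

Suppose that $\beta\in\Phi_\nu$, so that $\<\nu,\al_1\>=-\<\nu,\al_2\>$. Put $x_i=s_{\al_i}\nu$. By the definitions of $S$ and $T_\ga$, one of the pairs $\{x_1,s_\ga x_2\}$ and $\{x_2,s_\ga x_1\}$ precedes $\nu$, and the other follows it. The numbers $\<x_i,\ga\>=-\<\nu,\al_i\>\<\al_i^\vee,\ga\>$ are nonzero and have the same sign. Moreover $x_2=s_{\al_2}s_\beta s_{\al_1}x_1$, and this product of three reflections of a dihedral group is a reflection. Hence $x_1,x_2,s_\ga x_2,s_\ga x_1$ lie in one polygon, in this cyclic order. They alternate, a contradiction. The claim follows.

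Let $S'$ consist of $S$ and of those $\ga\in\Phi_\nu$ for which $T_\ga$ is nonempty and $\ga^\vee$ is positive on it. Then $S'\cap-S'=\emptyset$. Let $\al\in S$, and let $\Psi$ be a plane subsystem containing $\al$. We show that
\begin{equation}\label{eq:two}
\sum_{\beta\in S'\cap\Psi}\<\beta^\vee,\al\>\ge2.
\end{equation}
This holds if $S'\cap\Psi$ is a positive system, as the sum is then twice the height of $\al$. By \eqref{eq:plane}, we may therefore assume that $\Psi\cap\Phi_\nu=\{\pm\ga\}$ and that $\Psi^+=(S\cap\Psi)\cup\{\ga\}$ is a positive system. If $\ga$ is not simple in $\Psi^+$, then $s_\ga$ makes another root of $\Psi^+$ negative. Thus $\ga\in S'$ and $S'\cap\Psi=\Psi^+$. If $\ga$ is simple, then $S'\cap\Psi$ is $\Psi^+$, $s_\ga\Psi^+$ or their intersection. The sum for the intersection is the mean of the other two sums. This proves \eqref{eq:two}.

Put $g=\sum_{\beta\in S'}\beta^\vee$. The plane subsystems containing $\al$ partition $\Phi\setminus\{\pm\al\}$, so \eqref{eq:two} gives $\<g,\al\>\ge2$.
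\end{proof}

\begin{proposition}\label{prop:global}
Let $M$ be a Coxeter matroid, and let $g$ be a tangent form at $\nu\in M$. If $g$ is minimal on $M$ at $\nu$, then $\nu$ is the first point of $M$.
\end{proposition}
\begin{proof}
The point $\nu$ is a local minimum of the edge graph of $\Conv(M)$. So it suffices to check the hypothesis of Lemma \ref{lem:merge} for this graph.

Let $x\in M$. By Proposition \ref{prop:tangent}, the edges from $x$ to earlier vertices correspond to the vertices of the vertex figure at $x$ that lie in an open half-space. Such vertices induce a connected subgraph, since each has a monotone path to the extreme face. So we need only join two earlier neighbours of $x$ that lie with $x$ in a two-dimensional face $F$. The vertices of $F$ earlier than $x$ form an arc of $F$, and this arc joins them.
\end{proof}

\section{Proof of the shelling theorems}

\subsection{Overview}
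We first pass from Iwahori level to level $K$ for a linear form. For a convex order we apply this result at each point separately, using the tangent form there. For the converse, we construct enough elements of length $N-2$ to test every polygon.

\subsection{Linear forms}
\begin{lemma}\label{lem:K}
Let $g$ be regular and $K$-dominant, let $w\in\Adm(\mu)^K$, and let $\nu\in\La^K(w)$.
\begin{enumerate}
\item The coatoms $t^\nu s_a$ of $[w,t^\nu]^K$ with $\<g,\bar a\>>0$ are exactly the edges of $\Gamma_w^K$ from $\nu$ along which $g$ decreases.
\item If there is no such edge, then $g$ is minimal on $\La(w)$ at $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ends}(2), a coatom that is not an edge has $\<g,\bar a\><0$. This gives (1). For (2), use the reflection order of Lemma \ref{lem:refl}. If some $a\in L(w,t^\nu)$ had $\<g,\bar a\>>0$, then so would the least one. But that one lies in $L^K(w,t^\nu)$ by Proposition \ref{prop:dyer}(1). Now apply Proposition \ref{prop:linear}.
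\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EL}]
By Proposition \ref{prop:dyer}(1), only the intervals $[w,\hat1]$ need attention. An increasing chain goes to some $t^\nu$ and then follows the increasing chain of $[w,t^\nu]^K$. That chain starts with the least available label. By Lemma \ref{lem:K}(1), the whole chain increases if and only if $\nu$ is a local minimum of $\Gamma_w^K$. By Lemma \ref{lem:K}(2) there is only one local minimum, which must be the first point of $\La^K(w)$. This point lies in $C$, and the chain through it is lexicographically first.
\end{proof}

\subsection{Convex orders give shellings}
Let $\prec$ be convex and fix $\nu\in\La^K$. Let $\nu^*$ be the first point of $\bar W_K\nu$, and let $g$ be a tangent form at $\nu^*$. Translating $\prec$ by $\bar W_K$ does not change $\prec_K$, so we may assume that $g$ is $K$-dominant. If $\<\nu^*,\bar b\>>0$ for some $b\in K$, then $s_{\bar b}\nu^*\prec\nu^*$, which is impossible. Hence $\nu^*=\nu$. Applying Proposition \ref{prop:global} to $\bar W_KM$, we obtain the following.

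\begin{enumerate}
\item[$(*)$] If $M$ is as in Lemma \ref{lem:matroid}(2) and $g$ is minimal on $M$ at $\nu$, then $\nu$ is the $\prec_K$-first point of $M\cap\La^K$.
\end{enumerate}

Let $\nu'$ be a neighbour of $\nu$ in $\Gamma_\tau^K$. If $(g,\nu')<(g,\nu)$, then $\nu'\prec\nu$, and hence $\nu'\prec_K\nu$. Otherwise $(*)$, applied to $M=\{\nu,\nu'\}$, gives $\nu\prec_K\nu'$. By Lemma \ref{lem:K}(1), the set $D(\nu)$ therefore consists of the coatoms $t^\nu s_a$ with $\<g,\bar a\>>0$. Lemma \ref{lem:refl} gives (L).

Now suppose that $\nu$ is a local minimum of $\Gamma_w^K$. By Lemma \ref{lem:K}(2), the form $g$ is minimal on $\La(w)$ at $\nu$. By Lemmas \ref{lem:ends}(3) and \ref{lem:matroid}(1), we may apply $(*)$ to $M=\La(w)$. So $\nu$ is the first point of $\La^K(w)$. This gives (E), and proves the first half of Theorem \ref{thm:main}.

\subsection{Necessity of convexity}
The next lemma is a variant of the description of a part of $\Adm(\mu)$ by He--Lam \cite{HL}.

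\begin{lemma}\label{lem:HL}
Let $I\subseteq\Delta_0$, and let $\nu\in\La$ be $I$-dominant. Let $x\le u\le y$ in $W_I$, where $y$ is minimal in its left coset modulo the stabilizer of $\nu$ in $W_I$. Then $xt^\nu y^{-1}$ has length $N+\ell(x)-\ell(y)$, and $xt^\nu y^{-1}\le t^{u\nu}$.
\end{lemma}
\begin{proof}
Put $v=t^\nu y^{-1}$. For $\al\in I$, the root $v^{-1}(\al,0)=(y\al,\<\nu,\al\>)$ is positive. So $v$ is minimal in $W_Iv$. Since $yv=t^{y\nu}$, this gives the length formula, and it also gives $xv\le uv$.

We prove $uv\le t^{u\nu}$ by induction on $\ell(y)$, the case $y=1$ being clear. Choose a simple $s$ with $sy<y$, and put $u'=\min(u,su)\le sy$. By induction $u'vs\le t^{u'\nu}$, and by the length formula $uv<uvs$. If $u=u'$, we are done. Otherwise $u'\nu$ is nonnegative on the simple root of $s$, so $st^{u'\nu}$ has length $N+1$. The lifting property gives first $uvs\le st^{u'\nu}=t^{u\nu}s$, and then $uv\le t^{u\nu}$.
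\end{proof}

Assume the hypothesis of the second half of Theorem \ref{thm:main}. Call four points \emph{visible} if they lie in a $W_0$-translate of some $\La(w)$ with $\ell(w)=N-2$. For such a $w$, each vertex of $\Gamma_w$ has degree two. By Lemma \ref{lem:matroid}(1), the polytope $\Conv\La(w)$ is then two-dimensional, and $\Gamma_w$ is its boundary. So no visible quadruple alternates.

Let $P$ be a polygon with at least four points. Their number is even; index them cyclically as $\nu_j$. We claim that
\begin{equation}\label{eq:vis}
\nu_{j-1},\nu_j,\nu_{j+1},\nu_i\text{ are visible whenever }i\ne j\text{ and }i\equiv j\pmod2.
\end{equation}
After a translation, $P=W_I\nu$, where $\nu$ is $I$-dominant and $W_I=\<s,s'\>$ is a standard dihedral subgroup of order $2m$.

\textbf{Case 1: $|P|=2m$.} For $0<l<m$, let $u,u'$ be the two elements of length $l$, in either order. Let $x<y$ be the elements $us,us'$. By Lemma \ref{lem:HL}, the set $\{x,u,y,u'\}\nu$ is visible. Hence so is $\{s,1,s',u^{-1}u'\}\nu$. Here $u^{-1}u'=(ss')^{\pm l}$ runs over all nontrivial rotations in $W_I$. As $W_I$ is transitive on $P$, this gives \eqref{eq:vis}.

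\textbf{Case 2: $|P|=m\in\{4,6\}$.} Say $s'\nu=\nu$, and take $x=s'$ and $y=ss's$. The consecutive points $s's\nu,\nu,s\nu,ss's\nu$ are visible. By rotation, any four consecutive points are visible. Since $|P|\le6$, this is \eqref{eq:vis}.

Let $\nu_j$ be a local minimum of $P$, and let $\nu_j'$ be the earlier of its two neighbours. By \eqref{eq:vis}, we have $\nu_j\prec\nu_j'\prec\nu_l$ for all $l\ne j$ of the parity of $j$. So a second local minimum $\nu_i$ has the other parity. It is not adjacent to $\nu_j$, and we get both $\nu_j'\prec\nu_i'$ and $\nu_i'\prec\nu_j'$. This contradiction completes the proof of Theorem \ref{thm:main}.\qed

\section{Shellings at a fixed level}\label{sec:fixed}

\subsection{A local criterion}
\begin{proposition}\label{prop:crit}
For arbitrary $\mu$ and $K$, a total order on $\La^K$ is a shelling if and only if it satisfies \textup{(L)}, and satisfies \textup{(E)} for all $w$ of length $N-2$.
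\end{proposition}
\begin{proof}
Assume these conditions, and let $w\in\Adm(\mu)^K$. The graph $\Gamma_w^K$ is connected by Theorem \ref{thm:main}. Let $\nu$ be one of its vertices. By (L) and property (ii), any two elements of $D(\nu)$ above $w$ are linked by a sequence of such elements in which consecutive terms cover a common $u\in[w,t^\nu]^K$. The vertices of $\Gamma_u^K\subseteq\Gamma_w^K$ earlier than $\nu$ induce a connected graph. So Lemma \ref{lem:merge} applies.
\end{proof}

\begin{theorem}\label{thm:AC}
Let the group be a product of groups $\GL_n$ and $\GSp_{2m}$, and let $\mu$ be minuscule. Then every totally ordered $C\subseteq\La^K$ that satisfies \textup{(E)} is a shelling. For $\GL_n$, a total order on $\La^K$ is a shelling if and only if it satisfies condition \textup{(Q)} below.
\end{theorem}

In the proof, points of $C$ are deemed to precede all points outside $C$.

\subsection{The general linear group}\label{sec:GL}
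Identify $\tW$ with the group of bijections $w$ of $\BZ$ such that $w(i+n)=w(i)+n$, where $t^\nu(i)=i+n\nu_i$. The positive affine roots are the pairs $i<j$ with $i\not\equiv j \pmod n$, up to simultaneous shift by $n$. The gradient of $(i,j)$ is $\ep_i-\ep_j$.

Let $\mu=(1^k,0^{n-k})$. Then $\Adm(\mu)$ consists of the $w$ with $i\le w(i)\le i+n$ and $\sum_{i=1}^n(w(i)-i)=kn$, by \cite{KR}. For such $w$, the criterion \cite[Theorem 8.3.7]{BB} for the Bruhat order reads
\begin{equation}\label{eq:pos}
\nu\in\La(w)\iff\sum_{i\in J}\nu_i\le\#\{i\in J\mid w(i)>\max J\}\ \text{ for all intervals $J$ with }|J|<n.
\end{equation}
In particular $\nu_i=0$ if $w(i)=i$, and $\nu_i=1$ if $w(i)=i+n$.

Suppose we are given disjoint noncrossing pairs of \emph{marks} on the circle $\BZ/n$, and values $\sigma_i\in\{0,1\}$ at the unmarked positions. Define $u\in\tW$ as follows. It sends each mark to the next integer congruent to its partner, and each unmarked $i$ to $i+n\sigma_i$. For $u$, the right side of \eqref{eq:pos} is $\sum_J\sigma_i$ plus the number of pairs met by $J$. Applying this to the intervals cut out by each pair gives, for the appropriate $k$,
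\begin{equation}\label{eq:marks}
\La(u)=\{\nu\mid\nu\text{ extends $\sigma$ and has exactly one $1$ in each pair}\}.
\end{equation}

The level $K$ cuts $\BZ$ into consecutive blocks $B_p$, with $B_{p+r}=B_p+n$. The sets $\tW^K$ and $\La^K$ consist of the elements that weakly increase on each block. Recording the number of ones in each block, we identify $\La^K=\bar W_K\backslash\La$ with
\[
\Bigl\{x\in\BZ^{\BZ/r}\Bigm|0\le x_p\le|B_p|,\ \sum x_p=k\Bigr\}.
\]
Let $e_p$ denote the unit vectors. Adjacent vertices differ by some $e_q-e_p$. The condition in Theorem \ref{thm:AC} is the following.

\begin{enumerate}
\item[(Q)] Let $p<p'\le q<q'\le p+r$, and suppose that the sets
\[
A=\{z+e_p+e_{q'},\ z+e_{p'}+e_q\},\qquad A'=\{z+e_p+e_q,\ z+e_{p'}+e_{q'}\}
\]
lie in $\La^K$. Then $A$ does not entirely precede $A'$. If $p,p',q,q'$ are distinct modulo $r$, then $A'$ does not entirely precede $A$ either.
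\end{enumerate}

\begin{lemma}\label{lem:EQ}
Condition \textup{(E)} implies \textup{(Q)}.
\end{lemma}
\begin{proof}
Place $z_s$ ones at the end of each block $B_s$, and zeros elsewhere. Mark the last zero in each of $B_p,B_{p'},B_q,B_{q'}$. In a block that occurs twice modulo $r$, mark the last two zeros. This gives marks $i<i'<j<j'<i+n$ in the respective blocks. Let $u$ be attached to the pairs $\{i,i'\}$ and $\{j,j'\}$, and let $w$ be minimal in $uW_K$.

If the four blocks are distinct modulo $r$, then $w=u$, and $\La^K(w)=A\cup A'$ by \eqref{eq:marks}. Otherwise $w$ still agrees with $u$ away from the marks. So the points of $\La(w)\supseteq\La(u)$ are obtained by placing two ones on the marks. In this case $z+e_p+e_{p'}$ and $z+e_q+e_{q'}$ belong to $A'$, so Lemma \ref{lem:ends}(3) again gives $\La^K(w)=A\cup A'$.

The two points of $A$ are not adjacent, and neither are those of $A'$ when the blocks are distinct. A violation of (Q) would thus give two local minima.
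\end{proof}

\begin{lemma}\label{lem:QL}
Condition \textup{(Q)} implies \textup{(L)}.
\end{lemma}
\begin{proof}
Fix $\nu\in C$, with block sums $x$. Let $B_p^0$ and $B_p^1$ be the sets of zeros and of ones of $\nu$ in $B_p$. Define a digraph $H$ whose vertices are the nonempty sets among these. For $p\le q\le p+r$, draw an arc
\[
B_q^0\to B_p^1\ \text{ if }x-e_p+e_q\prec x,\qquad B_p^1\to B_q^0\ \text{ otherwise}.
\]

We claim that $H$ is acyclic. If not, take a shortest directed cycle. It has no chord. Let $B_{p'}^1$ be on it with $p'$ maximal, and let $B_q^0,B_{q'}^0$ be its neighbours on the cycle, with $q<q'$. Let $B_p^1$ be the other neighbour of $B_{q'}^0$. Then $p<p'\le q<q'\le p+r$. So $B_p^1$ and $B_q^0$ are adjacent, and the cycle has length four. Put $z=x-e_p-e_{p'}$. Both points of one of $A,A'$ precede $x$, and no point of the other does. If two indices agree modulo $r$, then $x\in A'$, so the earlier set is $A$. This contradicts (Q).

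The quotient $\bar H$ of $H$ by the shift is a finite digraph. Choose a function $g$ on its vertices that weakly increases along arcs and whose level sets are the strongly connected components. Let $Y$ be such a component.

Each nonempty closed directed walk in $Y$ lifts to a walk that advances by a nonzero number of periods. All these numbers have the same sign $\varepsilon$. Indeed, if both signs occurred, strong connectedness would give closed walks of both signs at one vertex, and a suitable concatenation would have advance zero. If there is no such walk, put $\varepsilon=1$.

Choose a function $f_0$ on the preimage of $Y$ that increases by $\varepsilon$ under the shift. Its increments give lengths to the arcs of $Y$, and all directed cycles have positive length. This remains true after all arcs are shortened by a small constant. Let $d$ be the resulting distance from a fixed vertex. Then $f=f_0-d$ strictly increases along the arcs over $Y$, and it still increases by $\varepsilon$ under the shift.

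View $g$ and $f$ as functions on $\BZ$, so that $g\in V$. For a root $(i,j)$, put $f(i,j)=f(i)-f(j)$ if $g(i)=g(j)$, and $f(i,j)=0$ otherwise. This has the linearity required in Lemma \ref{lem:refl}. The arcs $B_p^1\to B_p^0$ show that $\phi\ge0$ on $\Phi_K^+$.

Finally, the label of a coatom of $[\tau,t^\nu]^K$ is a pair $(i,j)\in B_p^1\times B_q^0$ with $p<q\le p+r$. By Lemma \ref{lem:ends}, this coatom lies in $D(\nu)$ exactly when $x-e_p+e_q\prec x$. By construction, this holds exactly when $\phi(i,j)>0$. Lemma \ref{lem:refl} now gives (L).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AC} for $\GL_n$]
The two lemmas prove the first assertion and the necessity of (Q). Let $C=\La^K$ satisfy (Q). By Lemma \ref{lem:QL} and Proposition \ref{prop:crit}, it remains to check (E) when $\ell(w)=N-2$.

If both ends of an edge $t^\nu s_{(i,j)}$ lie in $\La^K$, then $i$ is the first one of its block and $j$ is the last zero of another block. So the edge lies in $\tW^K$. Thus $\Gamma_w^K$ is an induced subgraph of $\Gamma_w$, and it is connected. If $|\La(w)|\le3$, any two of its vertices are adjacent, and there is nothing to prove.

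Otherwise $\La(w)$ is two-dimensional and lies in a polygon. So it is a square of the form \eqref{eq:marks}, for two pairs of marks. These pairs do not cross: if they did, the vector with both ones in the first pair would also satisfy \eqref{eq:pos}. If a vertex of the square is not in $\La^K$, then by Lemma \ref{lem:ends}(3) two opposite sides are parallel to $\bar b^\vee$ for some $b\in K$. Then $|\La^K(w)|\le2$, and we are done. If all four vertices lie in $\La^K$, the marks lie in distinct blocks, and (Q) says that the square does not alternate.
\end{proof}

\begin{example}
For $\GL_4$, $k=2$ and $K=\emptyset$, the order $13,12,34,14,23,24$ satisfies (Q), so it is a shelling. It is not convex, since $12$ and $34$ precede $14$ and $23$. Thus the translates are needed in Theorem \ref{A}.
\end{example}

\subsection{The symplectic group and products}
Let $n=2m$. The group $\tW$ of $\GSp_{2m}$ consists of the affine permutations for which $w(i)+w(1-i)$ is constant, with the induced Bruhat order \cite{KR}. The set $\La$ consists of the $0/1$ vectors with $\nu_i+\nu_{1-i}=1$. The roots are $\pm2\ep_i$ and $\pm\ep_i\pm\ep_j$, where now $\<\nu,\ep_i\>=\nu_i-\frac12$ for $1\le i\le m$.

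The blocks are symmetric under $i\mapsto1-i$. Let $B_1,\dots,B_r$ be those contained in $[1,m]$. The other positions of $[1,m]$ lie in blocks that are their own mirror images modulo $n$, and there all points of $\La^K$ agree. So $\La^K=\prod_{p=1}^r\{0,\dots,|B_p|\}$.

No label $c$ of a coatom of $t^\nu$ has gradient $\pm(\ep_i+\ep_j)$ with $i\ne j$. Indeed, such a $c$ would be the mean of two orthogonal roots $a,b>0$ made negative by $t^\nu$. The positive root $d=\pm\frac12(a-b)$ is fixed by $t^\nu s_c$, so $t^\nu s_c<t^\nu s_cs_d=t^\nu s_as_b<t^\nu$. Hence adjacent vertices differ by $\pm e_p$ or by $e_q-e_p$.

Assume (E). Then (Q) holds, with indices read modulo $r$. To see this, repeat the proof of Lemma \ref{lem:EQ} with the mirror images of the two pairs added. The element $w$ preserves $[1,m]+n\BZ$, so by \eqref{eq:pos} the sum $\nu_1+\dots+\nu_m$ is constant on $\La(w)$. The rest of the argument is unchanged. We also have the following.

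\begin{enumerate}
\item[(Q$'$)] Suppose that $A=\{z,z+e_p+e_q\}$ and $A'=\{z+e_p,z+e_q\}$ lie in $\La^K$. Then $A$ does not entirely precede $A'$. If $p\ne q$, then $A'$ does not entirely precede $A$ either.
\end{enumerate}

For this, mark the last zeros $i\in B_p$ and $j\in B_q$ of $z$, or the last two zeros if $p=q$. Let $u$ be attached to the pairs $\{i,1-i\}$ and $\{j,1-j\}$, and let $w$ be minimal in $uW_K$. As before $\La^K(w)=A\cup A'$, and the points of $A$ are not adjacent. If $p\ne q$, then $w=u$. An edge joining the points of $A'$ would be the element attached to the pairs $\{i,j\}$ and $\{1-i,1-j\}$. By \eqref{eq:marks}, applied in $\GL_n$, this element does not lie above $u$. So (E) gives (Q$'$).

Fix $x\in C$, and form the digraph $H$ of Lemma \ref{lem:QL} from the blocks $B_1,\dots,B_r$, repeated periodically. Give $B_p^1$ the sign $+$ if $x-e_p\prec x$, and $-$ otherwise. Give $B_q^0$ the sign $-$ if $x+e_q\prec x$, and $+$ otherwise. By (Q$'$) with $z=x-e_p$, no arc leads from $+$ to $-$.

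So the function $g$ in that proof can be chosen with these signs, and with distinct absolute values on distinct strongly connected components. Extend it generically to the remaining positions of $[1,m]$, so that it is positive on the roots of $K$ supported there. Then $\Phi_g$ is as in Lemma \ref{lem:QL}, and we use the same $f$.

Again $\phi\ge0$ on $\Phi_K^+$, and $D(x)$ consists of the coatoms with $\phi>0$. For gradients $\ep_i-\ep_j$ supported on $B_1\cup\dots\cup B_r$, this was shown above. For gradients $\pm2\ep_i$ supported there, it holds by the choice of signs. Every other coatom has its second end outside $\La^K$, so it has $\phi<0$ by Lemma \ref{lem:ends}(2). This proves (L).

For a product of groups, fix $\nu\in C$. Apply (E) to the elements $w$ that agree with $t^\nu$ in all factors but one. This gives functions $g$ and $f$ for each factor, and together they satisfy the hypotheses of Lemma \ref{lem:refl}. Theorem \ref{thm:AC} is proved.\qed

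\section{Cohen--Macaulayness of unions of components}

\subsection{Schubert varieties}
Let $G$ be a connected reductive group over $\bar{\mathbb F}_p((t))$, with associated reduced root datum as in \cite[\S5.1]{HSY}. For $w\in\tW^K$, let $S_w$ be the seminormalized Schubert variety of level $K$. By \cite[Theorem 4.1]{FHLR}, the $S_w$ are Cohen--Macaulay and compatibly Frobenius split. In particular, intersections of their reduced unions are reduced. Moreover $\dim S_w=\ell(w)$, and inclusions follow the Bruhat order.

For $C\subseteq\La^K$, put $X_C=\bigcup_{\nu\in C}S_{t^\nu}$. Then $X_{\La^K}$ is the reduced special fibre of the local models considered in \cite[\S5.3]{HSY}, in equal or mixed characteristic. If $C$ is ordered, its \emph{partial unions} are the schemes $X_{C'}$ for the initial segments $C'$ of $C$.

\subsection{Gluing the components}
\begin{theorem}\label{thm:geom}
Let $C\subseteq\La^K$ be totally ordered.
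\begin{enumerate}
\item If $C$ is a shelling, then its partial unions are Cohen--Macaulay.
\item If its partial unions satisfy $(S_2)$, then \textup{(E)} holds. If they are Cohen--Macaulay in codimension two, then \textup{(E)} holds for all $w$ of length $N-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) This is G\"ortz's argument \cite[Proposition 4.24]{Go}. Let $v_1,\dots,v_j\in\Adm(\mu)^K$ have length $d$ and satisfy (i) and (ii). We show by induction on $d$ and $j$ that $\bigcup S_{v_i}$ is Cohen--Macaulay. For $j>1$, put $Y=\bigcup_{i<j}S_{v_i}$ and $S=S_{v_j}$. The intersection $Y\cap S$ is a union of the same kind for $d-1$. Now apply the depth lemma to
\[
0\to\mathcal O_{Y\cup S}\to\mathcal O_Y\oplus\mathcal O_S\to\mathcal O_{Y\cap S}\to0.
\]

(2) Suppose that $\nu\in C\cap\La(w)$ is a local minimum but is not the first point. Then $\ell(w)\le N-2$. Keeping $\nu$ fixed, take $w$ maximal with this property; an element of length $N-2$ is already maximal. Let $Y$ be the union of the components earlier than $\nu$. By maximality, $S_w$ is an irreducible component of $Y\cap S_{t^\nu}$. The local ring of $Y\cup S_{t^\nu}$ at the generic point of $S_w$ therefore has dimension $N-\ell(w)\ge2$ and a disconnected punctured spectrum. By Hartshorne's connectedness theorem \cite{Ha}, its depth is at most one.
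\end{proof}

Theorem \ref{A} follows from Theorems \ref{thm:main} and \ref{thm:geom}. Theorem \ref{C} follows from Theorems \ref{thm:AC} and \ref{thm:geom}.

\end{document}
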